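\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\one}{\mathbf{1}}

\title{The Optimal Discrepancy Bound for Multiparty Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $k$-party Disjointness on $n$ elements requires $\Omega(\sqrt n/2^k)$ bits of randomized communication in the `Number on the Forehead' model. The best earlier bound, due to Sherstov, was $\Omega(\sqrt n/(k2^k))$. Our bound also holds for quantum players who share an arbitrary entangled state.

More generally, composing a function of approximate degree $d$ with Disjointness on $r$ elements gives a problem of complexity $\Omega(d\sqrt r/2^k)$, once $r$ passes an explicit threshold. We prove a matching upper bound on the norm behind the generalized discrepancy method. It shows that this method cannot improve our bound for Disjointness beyond a constant factor and an additive $O(k)$. We also give a quantum protocol for Disjointness that comes within logarithmic factors of the lower bound.

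The proof rests on a lossless discrepancy estimate for products of complex measures.
\end{abstract}

\section{Introduction}

In the model of Chandra, Furst and Lipton \cite{CFL83}, each of $k$ players sees every input but his own. Disjointness asks whether $k$ subsets of $[n]$ have a common element. It is a standard test for lower bound techniques in this model, because the discrepancy method of Babai, Nisan and Szegedy \cite{BNS92} gives only logarithmic bounds for it.

Chattopadhyay and Ada \cite{CA08}, and independently Lee and Shraibman \cite{LS09}, got past this obstacle by turning approximate degree into communication. The main theorem of \cite{CA08} takes a function of approximate degree $d$ on $m$ bits and produces a problem of complexity about $d/2^{k-1}$ on $(2^{2^k}(k-1)e/d)^{k-1}m^k$ elements. For Disjointness this gives $n^{1/(k+1)}/2^{O(2^k)}$. Beame and Huynh \cite{BH12} improved the dependence on $k$. Sherstov then proved $\Omega(n/4^k)^{1/4}$ in \cite{She12} and $\Omega(\sqrt n/(k2^k))$ in \cite{She14}. The last bound also holds for quantum protocols and has remained the record. Rao and Yehudayoff \cite{RY15} simplified its proof and showed that deterministic protocols need $\Omega(n/4^k)$ bits. Grolmusz's protocol \cite{Gro94} uses $O(\log^2n+k^2n/2^k)$ bits.

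The strongest general passage from degree to communication is also in \cite{She14}. It replaces each variable of the base function by a Disjointness instance on $O(k^24^k)$ elements and yields the bound $\Omega(d)$. Pednekar and Podder \cite{PP26} recently proved that approximate degree is multiplicative under composition of total functions. Together these two results give $\Omega(d\sqrt r/(k2^k))$ for a total base function and instances on $r=\Omega(k^24^k)$ elements.

We remove the factor $k$ from these bounds, and we show that the resulting expression is the limit of the method. The proof uses neither \cite{She14} nor \cite{PP26}. It also allows the players any prior entanglement. General transfers of discrepancy bounds to the quantum setting were known without entanglement \cite{LSS09} and for restricted states \cite{BBLV09}.

\subsection{Our Main Result}

Write the $k$ sets as the rows of a boolean matrix $X$, and let $T(X)$ be the number of all-one columns. The function $\DISJ_{k,n}$ is $1$ on a $k\times n$ matrix if $T(X)=0$, and $-1$ otherwise. Let $f:\{0,1\}^m\to\{-1,1\}$ be a base function, possibly partial. For $k\times r$ matrices $X_1,\ldots,X_m$ put
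\[ H^f_{k,r}(X_1,\ldots,X_m)=f(z),\qquad z_i=\min\{T(X_i),1\}. \]
Let $U^f_{k,r}$ be the restriction of $H^f_{k,r}$ to inputs in which every $T(X_i)\le1$. This is the composition used in \cite{She14}, and it takes the place of the masking operation of \cite{CA08}. We write $R^\epsilon_k$ and $Q^\epsilon_k$ for randomized and entangled quantum complexity with advantage $\epsilon$. Throughout, $k\ge2$ and $\log$ is to base 2.

\begin{theorem}\label{intro:main}
Let $f$ have $\delta$-approximate degree $d\ge1$, let $\delta+2\epsilon>1$, and let $r\ge\max\{25\cdot4^k,\ 2^{k+2}\ln(13m/d)\}$. Then
\[ R^\epsilon_k(U^f_{k,r})\ \ge\ \frac{\sqrt r}{7\cdot2^k}\Big(d+\log(\delta+2\epsilon-1)\Big), \]
and $Q^\epsilon_k(U^f_{k,r})$ is at least half of the right-hand side.
\end{theorem}

\noindent
In particular, for all $n$ and $k$,
\[ R^{1/3}_k(\DISJ_{k,n})\ \ge\ \frac{\sqrt n}{17\cdot2^k}. \]
When $k=\alpha\log n$ with $\alpha<1/2$, this gains a factor $\Theta(\log n)$ over \cite{She14}. (For larger $k$ the known bounds are at most logarithmic; see \cite{PS17}.) We also obtain bounds for small error and for every symmetric predicate. For Merlin--Arthur protocols we obtain $\Omega(n/4^k)^{1/3}$, where \cite{She14} has $\Omega(\sqrt n/(k2^k))^{1/2}$.

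Two limitations should be stated. First, for constant $k$ our bounded-error bound for Disjointness is still of order $\sqrt n$. We do not settle whether the randomized complexity is linear, and Section~\ref{sec:opt} shows that this needs a different technique. Second, the condition $r\ge2^{k+2}\ln(13m/d)$ has no counterpart in \cite{She14}. It follows from $r\ge25\cdot4^k$ unless $m/d$ is doubly exponential in $k$, and it plays no role for Disjointness or for symmetric predicates.

\subsection{Proof Overview}

As in \cite{She14,RY15}, we run a protocol on a family of input distributions that no single player can tell apart, and we show that its expected output varies smoothly over the family. We prove smoothness by letting the parameters of the family be complex. There are three ingredients.

The first is the Growth Lemma. It concerns a polynomial that is bounded by $1$ on a real cube and by $2^c$ on a complex polydisc. Near the origin such a polynomial is bounded by a small power of $2^c$.

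The second, and the main new step, is the Angle-Discrepancy Lemma. Draw the columns independently, and perturb their distribution by a complex multiple of the parity function. We eliminate the players one at a time by Cauchy--Schwarz, as in \cite{BNS92,Raz00}. Each elimination merges the complex weights in pairs, and their angles add. If the angles total less than $\pi$, all $k$ steps lose nothing. This permits perturbations of size about $4^{-k}$.

The third is the Masking Lemma. It gives a distribution on disjoint inputs and a distribution on uniquely intersecting inputs. Up to a tiny error, every complex combination of the two is an average of such perturbed products.

Together these show that a cheap protocol for $U^f_{k,r}$ yields a polynomial that is close to $f$ on the boolean cube and small on a polydisc. Truncating that polynomial gives an approximation to $f$ of low degree.

\section{Preliminaries}

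\subsection{Multiparty Communication Model}

Player $j$ sees every row of $X$ except row $j$. In a randomized protocol the players share random coins and write bits on a blackboard, and the transcript determines an output in $\{-1,1\}$. The protocol has advantage $\epsilon$ if it is correct with probability at least $1/2+\epsilon$ on every input in the domain.

For quantum protocols we use the model of \cite{LSS09}, with entanglement added. The players hold private registers in an arbitrary finite-dimensional joint state that does not depend on $X$. They also have a one-qubit channel. In each step a prescribed player applies a unitary, depending on the rows he sees, to his register and the channel. The output is obtained by measuring the channel, and the cost is the number of steps. In both models a nonconstant function has cost at least $1$.

\subsection{Cylinder Products and Discrepancy}

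A \emph{cylinder product} is a map $\Phi(X)=\Phi_1(X)\otimes\cdots\otimes\Phi_k(X)$, where $\Phi_j(X)$ is a complex square matrix of operator norm at most $1$ that does not depend on row $j$. Cylinder intersections are the case in which every $\Phi_j$ is a scalar in $\{0,1\}$.

A \emph{measure} $\nu$ is any complex-valued function on a finite set. We write $\nu[P]=\sum_X\nu(X)P(X)$, $\mass(\nu)=\nu[1]$ and $\|\nu\|_1=\sum_X|\nu(X)|$. The \emph{discrepancy} of a measure on matrices is
\[ \disc(\nu)=\sup_\Phi\Big\|\sum_X\nu(X)\Phi(X)\Big\|. \]
A \emph{basic function} has the form $\langle\psi',\Phi(X)\psi\rangle$ for a cylinder product $\Phi$ and unit vectors $\psi,\psi'$. The \emph{weight} $w(P)$ of a function $P$ is the infimum of $\sum_i|c_i|$ over all ways of writing $P=\sum_ic_iB_i$ with $B_i$ basic. Then
\begin{equation}\label{eq:dual}
|\nu[P]|\le w(P)\,\disc(\nu).
\end{equation}
Weight is subadditive, and taking tensor products shows that it is submultiplicative. It does not increase when some columns are fixed.

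\begin{lemma}\label{lem:weight}
The expected output of a randomized protocol of cost $c$ has weight at most $2^c$. For a quantum protocol the weight is at most $4^c$. The same holds for the probability of either output.
\end{lemma}
\begin{proof}
Once the coins are fixed, a randomized protocol is constant on each of at most $2^c$ cylinder intersections that partition the inputs. For a quantum protocol, split each unitary into four blocks according to the value of the channel before and after the step. Each block has norm at most $1$. The final state is then $\sum_{\tau\in\{0,1\}^c}\Phi^\tau(X)\psi\otimes|\tau_c\rangle$, where $\psi$ is the initial state and each $\Phi^\tau$ is a cylinder product. The quantities in the statement are signed sums of at most $4^c$ basic functions $\langle\psi,\Phi^{\tau'}(X)^*\Phi^\tau(X)\psi\rangle$.
\end{proof}

Let $L^\epsilon(F)$ be the infimum of $\log W$ over those $W\ge1$ for which some function $P$ has $w(P)\le W$, takes values in $[-1,1]$, and satisfies $FP\ge2\epsilon$ on the domain of $F$. By Lemma~\ref{lem:weight},
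\begin{equation}\label{eq:L}
R^\epsilon_k(F)\ge L^\epsilon(F),\qquad Q^\epsilon_k(F)\ge L^\epsilon(F)/2.
\end{equation}

\subsection{Approximation Degree}

The $\delta$-approximate degree $\deg_\delta(f)$ is the least degree of a real polynomial that is within $\delta$ of $f$ on the domain of $f$. For total functions, all constants $\delta\in(0,1)$ give the same degree up to a constant factor. The next two results are needed only in Sections~\ref{sec:sym} and~\ref{sec:opt}.

\begin{theorem}[Paturi \cite{Pat92}]\label{thm:paturi}
If a symmetric function $f$ on $m$ bits takes different values at Hamming weights $h-1$ and $h$, then $\deg_{1/3}(f)=\Omega(\sqrt{h(m-h+1)})$.
\end{theorem}

\begin{theorem}[Sherstov \cite{She13}]\label{thm:robust}
Let $p:\{-1,1\}^m\to[-1,1]$ have degree $d$, and let $0<\eta<1$. There is a real polynomial $\tilde p$ of degree $O(d+\log(1/\eta))$ such that $|\tilde p(y+y')-p(y)|\le\eta$ for all $y\in\{-1,1\}^m$ and $y'\in[-1/3,1/3]^m$.
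\end{theorem}

\section{An Analytic Discrepancy Method}

The generalized discrepancy method tests a protocol against one signed measure. We test it against a family of measures that depends polynomially on complex parameters. Inequality \eqref{eq:dual} bounds the resulting polynomial by the weight of the protocol. Where the measures are probability distributions, the polynomial is also bounded by $1$. The next lemma, a form of the classical two-constants theorem, interpolates between these two bounds.

\begin{lemma}[Growth Lemma]\label{lem:growth}
Let $p$ be a polynomial in $n$ complex variables, and let $\rho>0$ and $W\ge1$. Suppose that $|p|\le1$ on $[0,\rho]^n$, and that $|p(\theta)|\le W$ whenever all $|\theta_t|\le\rho$. If $\sigma\le1$ and all $|\theta_t|\le\sigma\rho$, then $|p(\theta)|\le W^{(4/\pi)\sqrt\sigma}$.
\end{lemma}
\begin{proof}
We may assume $\rho=1$ and $\sigma<1$. Write $\theta_t=\xi_t^2$ and $a_t+ib_t=\frac12\ln\frac{1+\xi_t}{1-\xi_t}$, so that $\theta_t=\tanh^2(a_t+ib_t)$. Then
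\[ |b_t|=\frac12\arctan\frac{2|\mathrm{Im}\,\xi_t|}{1-|\xi_t|^2}\le\arctan|\xi_t|\le\min\{\sqrt\sigma,\pi/4\}. \]
Let $b=\max_t|b_t|$. If $b=0$, then $\theta\in[0,1]^n$ and we are done. Otherwise consider
\[ g(s)=p\big(\tanh^2(a_1+sb_1/b),\ldots,\tanh^2(a_n+sb_n/b)\big). \]
We have $|\tanh u|\le1$ when $|\mathrm{Im}\,u|\le\pi/4$. So $g$ is analytic and bounded by $W$ on the strip $0\le\mathrm{Im}\,s\le\pi/4$, and it is bounded by $1$ on the real line. Hadamard's three-lines theorem gives $|p(\theta)|=|g(ib)|\le W^{4b/\pi}$.
\end{proof}

A bound on a polydisc in turn gives an approximation of low degree.

\begin{lemma}\label{lem:trunc}
Let $q$ be a real polynomial in $m$ variables with $|q(z)|\le B$ for all complex $z$ with $|z_i|\le5/2$. For every $d\ge1$, some real polynomial of degree less than $d$ is within $\frac43B4^{-d}$ of $q$ on $\{0,1\}^m$.
\end{lemma}
\begin{proof}
Write $q(\frac12\one+y)=\sum_jq_j(y)$ with $q_j$ homogeneous of degree $j$. Fix $y\in\{-\frac12,\frac12\}^m$. Then $|\sum_jq_j(y)s^j|\le B$ on the circle $|s|=4$, so Cauchy's estimate gives $|q_j(y)|\le B4^{-j}$. Now discard the terms with $j\ge d$.
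\end{proof}

\section{Generating Measures With Low Discrepancy}

\subsection{Angles and Discrepancy}

For a column $v\in\{0,1\}^k$ let $\chi(v)=(-1)^{k-|v|}$. Call a measure $\nu$ on $\{0,1\}^k$ \emph{narrow} if it is nonnegative, or if there are a real number $\eta\ne0$ and angles $\phi_v>0$ such that
\begin{equation}\label{eq:narrow}
\nu(v)=|\eta|\cot\phi_v+i\eta\chi(v)\quad\text{for all }v,\qquad\sum_v\phi_v<\pi.
\end{equation}
In the second case $\phi_v=|\arg\nu(v)|$. The measure $\nu_1\otimes\cdots\otimes\nu_n$ on $k\times n$ matrices uses $\nu_t$ for column $t$.

\begin{lemma}[Angle-Discrepancy Lemma]\label{lem:angle}
Let $k\ge1$. If $\nu_1,\ldots,\nu_n$ are narrow, then their masses are nonnegative and
\[ \disc(\nu_1\otimes\cdots\otimes\nu_n)\le\prod_{t=1}^n\mass(\nu_t). \]
\end{lemma}
\begin{remark}
The constant cylinder product attains this bound. The point is that $\|\nu_t\|_1$ may be much larger than $\mass(\nu_t)$, and yet nothing is lost, either per column or per player.
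\end{remark}

The proof uses the following claim, which we prove in Section~\ref{sec:claims}. Write a column as $au$, where $a$ is its first bit.

\begin{claim}\label{claim:merge}
Let $\nu$ be narrow. Then $\lambda(u):=\nu(0u)+\nu(1u)\ge0$, and $\lambda(u)=0$ only if $\nu(0u)=\nu(1u)=0$. If $k\ge2$, then the four measures
\[ \nu^{ab}(u)=\overline{\nu(au)}\,\nu(bu)/\lambda(u),\qquad a,b\in\{0,1\}, \]
on $\{0,1\}^{k-1}$ are narrow and sum to $\lambda$. Here $0/0$ is read as $0$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
The masses are nonnegative by Claim~\ref{claim:merge}. Let $s$ be their product and let $\nu=\bigotimes_t\nu_t$. We use induction on $k$. For $k=1$ a cylinder product is constant, and the bound is immediate.

Let $k\ge2$, and fix a cylinder product $\Phi$. Write $X=(a,U)$, where $a\in\{0,1\}^n$ is the first row. Put $\Psi=\Phi_2\otimes\cdots\otimes\Phi_k$ and $\Lambda=\bigotimes_t\lambda_t$, so that $\Lambda\ge0$ has mass $s$. For $\Lambda(U)>0$ define
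\[ M(U)=\frac1{\Lambda(U)}\sum_a\nu(a,U)\Psi(a,U). \]
Since $\Phi_1$ does not depend on $a$, we have $\nu[\Phi]=\sum_U\Lambda(U)\,\Phi_1(U)\otimes M(U)$. For a unit vector $\psi$, the triangle inequality and Cauchy--Schwarz give
\[ \|\nu[\Phi]\psi\|^2\le s\sum_U\Lambda(U)\|(I\otimes M(U))\psi\|^2\le s\,\Big\|\sum_U\Lambda(U)M(U)^*M(U)\Big\|. \]
The matrix in the last norm equals
\[ \sum_{a,b\in\{0,1\}^n}\ \sum_U\Big(\bigotimes_t\nu_t^{a_tb_t}\Big)(U)\ \Psi(a,U)^*\Psi(b,U). \]
For fixed $a$ and $b$, the map $U\mapsto\Psi(a,U)^*\Psi(b,U)$ is a cylinder product for the remaining $k-1$ players. By Claim~\ref{claim:merge} and induction, the norm is at most
\[ \sum_{a,b}\prod_t\mass(\nu_t^{a_tb_t})=\prod_t\mass(\lambda_t)=s. \]
Hence $\|\nu[\Phi]\|\le s$.
\end{proof}

\subsection{The Masking Scheme}

Call a probability distribution $\lambda$ on $\{0,1\}^k$ \emph{spread} if $\lambda(\one)=0$ and $\lambda(v)\ge2^{-k-1}$ for every other $v$. Let $\rho=2^{-2k-1}$. For real $\theta\in[0,\rho]$, the measure $\lambda+\theta\chi$ is a probability distribution that gives the all-one column probability $\theta$.

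\begin{claim}\label{claim:disc}
If $\lambda$ is spread, $\theta$ is not real and $|\theta|\le\rho$, then $\lambda+\theta\chi$ is narrow.
\end{claim}

\begin{corollary}\label{cor:growth}
Let $\lambda_1,\ldots,\lambda_n$ be spread. Let $|P|\le1$ and $w(P)\le W$, where $W\ge1$. Put $p(\theta)=\big(\bigotimes_t(\lambda_t+\theta_t\chi)\big)[P]$. Then $|p(\theta)|\le W$ when all $|\theta_t|\le\rho$. Moreover $|p(\theta)|\le W^{(4/\pi)\sqrt\sigma}$ when all $|\theta_t|\le\sigma\rho$ and $\sigma\le1$.
\end{corollary}
\begin{proof}
Each factor has mass $1$. If no $\theta_t$ is real, the first bound follows from Claim~\ref{claim:disc}, Lemma~\ref{lem:angle} and \eqref{eq:dual}. It extends to the whole polydisc by continuity. On $[0,\rho]^n$ the polynomial $p$ is an expectation of $P$, so the Growth Lemma gives the second bound.
\end{proof}

With independent columns we cannot prescribe the value of $T(X)$. The next lemma achieves this by mixing over the base distribution.

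\begin{lemma}[Masking Lemma]\label{lem:mask}
Let $r\ge1$ and $\gamma=\exp(-r/2^{k+2})$. There are probability distributions $\mu_0,\mu_1$ and a real measure $E$ on $k\times r$ matrices with the following properties.
\begin{enumerate}
\item $\mu_z$ is supported on matrices with $T(X)=z$, and $\|E\|_1\le2\gamma$.
\item For every complex $\zeta$, the measure $(1-\zeta)\mu_0+\zeta\mu_1-\zeta E$ is an average, with nonnegative weights of total $1$, of measures $(\lambda+\theta\chi)^{\otimes r}$ in which $\lambda$ is spread and $|\theta|\le5|\zeta|/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota$ be the point mass at $\one$, and let $\ell_0$ be uniform on the other columns. Let $A=2^{-k-1}$. For $0\le a\le A$ put
\[ \ell_a=\ell_0+a(\chi-\iota),\qquad S_a=\ell_a^{\otimes r},\qquad D_a(\nu)=\sum_{t=1}^r\ell_a^{\otimes(t-1)}\otimes\nu\otimes\ell_a^{\otimes(r-t)}. \]
The measure $\ell_a$ has mass $1-a$, and $\ell_a/(1-a)$ is spread. Also $\frac{d}{da}S_a=D_a(\chi)-D_a(\iota)$. Integration by parts therefore gives
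\[ \Delta:=\int_0^Ae^{ra/2}D_a(\chi)\,da=M_1+M_2-M_0, \]
where
\[ M_0=S_0+\frac r2\int_0^Ae^{ra/2}S_a\,da,\qquad M_1=\int_0^Ae^{ra/2}D_a(\iota)\,da,\qquad M_2=e^{rA/2}S_A. \]
These three measures are nonnegative. The measure $M_0$ is supported on $T=0$, and $M_1$ is supported on $T=1$. Let $Z=\mass(M_0)\ge1$. Since $\chi$ has mass zero, so does $\Delta$, and hence $\mass(M_1)+\mass(M_2)=Z$. Furthermore $\mass(M_2)=e^{rA/2}(1-A)^r\le\gamma$. Define
\[ \mu_0=M_0/Z,\qquad\mu_1=M_1/\mass(M_1),\qquad E=\mu_1-(M_1+M_2)/Z. \]
Then $\|E\|_1=2\,\mass(M_2)/Z\le2\gamma$, which proves the first property.

The measure in the second property is $(M_0+\zeta\Delta)/Z$, and
\[ M_0+\zeta\Delta=S_0+\frac r2\int_0^Ae^{ra/2}\Big(S_a+\frac{2\zeta}rD_a(\chi)\Big)\,da. \]
Under the probability density $(1+\cos\omega)/2\pi$ on $[0,2\pi]$, the mean of $e^{ij\omega}$ is $1/2$ for $j=1$ and $0$ for $j\ge2$. Expanding the tensor power shows that
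\[ S_a+\frac{2\zeta}rD_a(\chi)=\int_0^{2\pi}\Big(\ell_a+\frac{4\zeta e^{i\omega}}r\chi\Big)^{\otimes r}\,\frac{1+\cos\omega}{2\pi}\,d\omega. \]
The tensor power equals $(1-a)^r(\lambda+\theta\chi)^{\otimes r}$, where $\lambda=\ell_a/(1-a)$. Here $|\theta|=4|\zeta|/(r(1-a))\le5|\zeta|/r$, because $A\le1/8$. The resulting weights are nonnegative and, together with the weight of $S_0$, they total $Z$.
\end{proof}

\subsection{Proofs of Claims}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{claim:merge}]
If $\nu$ is nonnegative, the claim is immediate. So assume \eqref{eq:narrow}. Fix $u$, and write $\alpha=\phi_{0u}$, $\beta=\phi_{1u}$ and $s=\mathrm{sign}(\eta)\chi(1u)$. Then
\[ \nu(0u)=|\eta|(\cot\alpha-is),\qquad\nu(1u)=|\eta|(\cot\beta+is). \]
Since $\alpha+\beta<\pi$, we get $\lambda(u)=|\eta|\sin(\alpha+\beta)/(\sin\alpha\sin\beta)>0$. The measures $\nu^{00}$ and $\nu^{11}$ are nonnegative. Next,
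\[ \nu^{01}(u)=|\eta|\,\frac{\cot\alpha\cot\beta-1+is(\cot\alpha+\cot\beta)}{\cot\alpha+\cot\beta}=|\eta|\cot(\alpha+\beta)+i\eta\chi(1u). \]
Now $\chi(1u)=(-1)^{k-1-|u|}$ is the function $\chi$ for $k-1$ rows. So $\nu^{01}$ has the form \eqref{eq:narrow}, with angles $\phi_{0u}+\phi_{1u}$, and the sum of the angles is unchanged. Its conjugate $\nu^{10}$ is narrow as well, with $-\eta$ in place of $\eta$. Finally, $\sum_{a,b}\nu^{ab}(u)=|\lambda(u)|^2/\lambda(u)=\lambda(u)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:disc}]
The imaginary part of $\lambda+\theta\chi$ is $\eta\chi$ with $\eta=\mathrm{Im}\,\theta$, so it remains to bound the angles. The value at $\one$ is $\theta$, whose angle is $\alpha=|\arg\theta|\in(0,\pi)$. At any other column the real part is at least $2^{-k-1}-|\theta|\ge(2^k-1)|\theta|$, while $|\eta|=|\theta|\sin\alpha$. Thus $\phi_v\le\tan\phi_v\le\sin\alpha/(2^k-1)$. The angles total at most $\alpha+\sin\alpha<\pi$.
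\end{proof}

\section{The Main Result}

By \eqref{eq:L}, the following statement implies Theorem~\ref{intro:main}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $f$ be a total or partial function on $m$ bits with $\deg_\delta(f)=d\ge1$. Let $\delta+2\epsilon>1$ and $r\ge\max\{25\cdot4^k,\ 2^{k+2}\ln(13m/d)\}$. Then
\[ L^\epsilon(U^f_{k,r})\ge\frac{\sqrt r}{7\cdot2^k}\Big(d+\log(\delta+2\epsilon-1)\Big). \]
\end{theorem}
\begin{proof}
Let $P$ and $W\ge1$ be as in the definition of $L^\epsilon$, and take $\mu_0,\mu_1,E,\gamma$ from the Masking Lemma. Define the real polynomial
\[ q(z)=\Big(\bigotimes_{i=1}^m\big((1-z_i)\mu_0+z_i\mu_1\big)\Big)[P]. \]
For $z$ in the domain of $f$, the value $q(z)$ is an average of $P$ over inputs on which $U^f_{k,r}=f(z)$. Hence $|q(z)-f(z)|\le1-2\epsilon$.

Now let $z$ be complex with all $|z_i|\le5/2$. The $i$th factor is $\nu_i+z_iE$, where $\|z_iE\|_1\le5\gamma$. The measure $\nu_i$ is an average of measures $(\lambda+\theta\chi)^{\otimes r}$ with
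\[ |\theta|\le\frac{25}{2r}=\sigma\rho,\qquad\sigma=\frac{25\cdot4^k}r\le1. \]
Expand the product, and consider the term in which the blocks of a set $I$ use $z_iE$. Fix the contents of those blocks and apply Corollary~\ref{cor:growth} to the remaining columns. This bounds the term by $(5\gamma)^{|I|}W^\kappa$, where $\kappa=7\cdot2^k/\sqrt r\ge(4/\pi)\sqrt\sigma$. The second condition on $r$ says that $\gamma\le d/(13m)$. Summing over $I$, we get
\[ |q(z)|\le(1+5\gamma)^mW^\kappa\le e^{5d/13}W^\kappa\le(3/2)^dW^\kappa. \]

By Lemma~\ref{lem:trunc}, some polynomial of degree less than $d$ is within $\frac43(3/8)^dW^\kappa\le2^{-d}W^\kappa$ of $q$ on $\{0,1\}^m$. This polynomial cannot be within $\delta$ of $f$. Therefore $2^{-d}W^\kappa\ge\delta+2\epsilon-1$, and the theorem follows on taking logarithms.
\end{proof}

\subsection{Disjointness}

\begin{corollary}\label{cor:disj}
For all $n$ and $k$,
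\[ R^{1/3}_k(\DISJ_{k,n})\ge\frac{\sqrt n}{17\cdot2^k},\qquad Q^{1/3}_k(\DISJ_{k,n})\ge\frac{\sqrt n}{34\cdot2^k}. \]
This holds even under the promise $T(X)\le1$. Both complexities are $\Omega(\sqrt n/2^k)$ for every constant advantage.
\end{corollary}
\begin{proof}
If $n<25\cdot4^k$, the stated bounds are less than $1$. Otherwise apply the Main Theorem with $m=1$, $r=n$ and $f(z)=(-1)^z$. Here $d=1$ for every $\delta<1$. Let $\delta$ tend to $1$, and note that $\log(4/3)/7>1/17$. Other constant advantages follow by repetition and majority vote.
\end{proof}

Smaller error gives larger bounds. In the rest of this subsection, $N=n/4^k$.

\begin{lemma}\label{lem:small}
Let $0<s\le N/100$. Let $P$ take values in $[0,1]$, with $P\ge2e^{-s/2}$ on disjoint inputs and $P\le e^{-s}$ on all others. If $w(P)\le W$ and $W\ge1$, then $\ln W\ge\sqrt{Ns}/7$.
\end{lemma}
\begin{proof}
Fix a spread $\lambda$, and put $p(\theta)=(\lambda+\theta\chi)^{\otimes n}[P]$ and $\theta_0=s/n$. Then $p(0)\ge2e^{-s/2}$. For $\theta\in[\theta_0,\rho]$ we have $0\le p(\theta)\le e^{-s}+(1-\theta)^n\le2e^{-s}$. By Corollary~\ref{cor:growth}, $|p|\le W$ on the disc of radius $\rho-\theta_0$ about $\theta_0$.

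Apply the Growth Lemma to $\frac12e^sp(\theta_0+\xi)$ at $\xi=-\theta_0$. The relative radius is $\sigma=s/(N/2-s)$, so $(4/\pi)\sqrt\sigma\le2\sqrt{s/N}$. We obtain $e^{s/2}\le(We^s)^{2\sqrt{s/N}}$. Hence $\ln W\ge\sqrt{Ns}/4-s\ge\sqrt{Ns}/7$.
\end{proof}

In a Merlin--Arthur protocol for Disjointness, Merlin writes $b$ bits on the blackboard and the players then run a randomized protocol of cost $c$. On a disjoint input, some message is accepted with probability at least $2/3$. On any other input, every message is accepted with probability at most $1/3$.

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item Every randomized or quantum protocol for $\DISJ_{k,n}$ with error $\beta\le1/6$ has cost $\Omega(\min\{\sqrt{N\log(1/\beta)},\,N\})$.
\item Every Merlin--Arthur protocol for $\DISJ_{k,n}$ has $(b+1)c^2=\Omega(N)$. Hence $b+c=\Omega(N^{1/3})$.
\end{enumerate}
\end{corollary}
\begin{proof}
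For the first part we may assume $N\ge100\ln6$. Let $P$ be the probability of answering ``disjoint''. Apply Lemmas~\ref{lem:weight} and~\ref{lem:small} with $s=\min\{\ln(1/\beta),N/100\}$, noting that $2e^{-s/2}\le2/\sqrt6<5/6$.

For the second part we follow Klauck's two-party argument \cite{Kla11}. Repeat the verification $O(b+1)$ times, so that its error falls to $e^{-s}=2^{-2b-4}$. Then replace Merlin's message by a random string. The resulting protocol has cost $O((b+1)c)$. It accepts disjoint inputs with probability at least $2^{-b-1}=2e^{-s/2}$, and the others with probability at most $e^{-s}$. Either $s>N/100$, or Lemma~\ref{lem:small} gives $(b+1)c=\Omega(\sqrt{N(b+1)})$. Both cases imply the claim.
\end{proof}

At zero error the first part recovers the deterministic bound of \cite{RY15}.

\subsection{Other Symmetric Functions}\label{sec:sym}

For a predicate $D:\{0,\ldots,n\}\to\{-1,1\}$ let $G^D_k(X)=D(T(X))$, as in \cite{CA08}.

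\begin{corollary}
Suppose $D(\ell-1)\ne D(\ell)$, and let $N=(n-\ell+1)/4^k$. For every constant $\epsilon>0$, both $R^\epsilon_k(G^D_k)$ and $Q^\epsilon_k(G^D_k)$ are $\Omega(\min\{\sqrt{\ell N},\,N\})$.
\end{corollary}
\begin{proof}
By repetition we may take $\epsilon=0.45$. For $1\le h\le\ell$ with $\ell+h-1\le n$, consider $f(z)=D(\ell-h+|z|)$ on $m=2h-1$ bits. By Theorem~\ref{thm:paturi}, $d=\deg_{0.9}(f)=\Omega(h)$. So there is an absolute integer constant $C$ such that every $r\ge C4^k$ meets the conditions of the Main Theorem.

If $N<2C$, the claim is trivial. Otherwise take
\[ h=\min\{\ell,\lfloor N/2C\rfloor\},\qquad r=\lfloor(n-\ell+1)/2h\rfloor\ge C4^k. \]
Append $\ell-h$ all-one columns to an input of $U^f_{k,r}$, and pad it to $n$ columns with zeros. This reduces $U^f_{k,r}$ to $G^D_k$. Since $d+\log0.8\ge d/2$, the Main Theorem gives the bound $\Omega(h\sqrt r/2^k)=\Omega(\sqrt{hN})$.
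\end{proof}

For $k=2$ this is Razborov's lower bound for symmetric predicates \cite{Raz03}.

\subsection{Optimality}\label{sec:opt}

The Main Theorem determines $L^{1/3}$ up to a constant factor for every total base function, once $r$ is large enough.

\begin{theorem}\label{thm:upper}
Let $f$ be total and nonconstant, with $d=\deg_{1/3}(f)$. Then
\[ L^{1/3}(H^f_{k,r})=O\big(d(\sqrt r/2^k+\log2m)\big). \]
If $r\ge25\cdot4^k\log^2(2m)$, then $L^{1/3}(H^f_{k,r})=\Theta(d\sqrt r/2^k)$.
\end{theorem}
\begin{proof}
The second statement follows from the first and the Main Theorem with $\delta=0.99$. We prove the first in three steps.

\emph{One group of columns.} Let $\iota$ be the indicator of $\one$, and put $h=\iota-2^{-k}\chi$. This function is orthogonal to $\chi$. By its Fourier expansion, $h=h_1+\cdots+h_k$, where $h_j$ is real and does not depend on the $j$th bit. Let $\beta=\pi/(2(2^k-1))$. Then $2^k\beta h$ equals $\pi/2$ at $\one$ and $\pm\beta$ at every other column. Take a group $B$ of at most $4^k$ columns $v_t$, and let $Y_B$ be the indicator that none of them is $\one$. For independent uniform signs $\sigma_t$,
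\begin{equation}\label{eq:phase}
\mathbb E_\sigma\exp\Big(i2^k\beta\sum_{t\in B}\sigma_th(v_t)\Big)=\prod_{t\in B}\cos\big(2^k\beta h(v_t)\big)=(\cos\beta)^{|B|}\,Y_B.
\end{equation}
Each exponential is a scalar cylinder product, and $(\cos\beta)^{|B|}\ge\exp(-4^k\beta^2)\ge e^{-5}$. Hence $w(Y_B)\le e^5$.

\emph{One block.} Split the $r$ columns of $X_i$ into $g=\lceil r/4^k\rceil$ groups. If $g=1$, put $y_i=2Y_B-1$. Otherwise let $Y=\frac1{g-1}\sum_BY_B$. This equals $1+\frac1{g-1}$ when $z_i=0$, and it lies in $[0,1]$ when $z_i=1$. The Chebyshev polynomial $C_j$ of degree $j=\lceil\sqrt{5g}\rceil$ satisfies $C_j(1+\frac1{g-1})\ge1+\frac{j^2}{g-1}\ge6$. Its coefficients have absolute sum at most $3^j$. Put $y_i=2C_j(Y)/C_j(1+\frac1{g-1})-1$. In both cases $y_i$ is within $1/3$ of $(-1)^{z_i}$ and has weight $2^{O(\sqrt g)}$.

\emph{The base function.} Apply Theorem~\ref{thm:robust}, with $\eta=1/10$, to a $1/10$-approximation of $f$ with values in $[-1,1]$. We get a polynomial $\tilde p$ of degree $d'=O(d)$ such that $\tilde p(y_1,\ldots,y_m)$ is within $1/5$ of $H^f_{k,r}$. Moreover $|\tilde p|\le2$ on $[2/3,4/3]^m$. Expand $\tilde p$ in products of Chebyshev polynomials in the variables $3(y_i-1)$. There are at most $(m+1)^{d'}$ terms, and by orthogonality each coefficient is at most $2^{d'+1}$ in absolute value. Each product has weight $2^{O(d'\sqrt g)}$. The function $P=\frac56\tilde p(y_1,\ldots,y_m)$ now gives the stated bound.
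\end{proof}

This construction uses only scalar cylinder products. Each of these is a combination of cylinder intersections whose coefficients have absolute sum at most $4^k$. Take $m=1$, and let $W=2^{O(\sqrt n/2^k+1)}$ be the weight of the resulting combination $P$. For any real measure $\nu$ with $\|\nu\|_1=1$ we get
\[ |\nu[\DISJ_{k,n}]|-\tfrac13\ \le\ |\nu[P]|\ \le\ 4^kW\max_\phi|\nu[\phi]|, \]
where $\phi$ ranges over cylinder intersections. So at advantage $1/3$, no choice of function and distribution in the generalized discrepancy method of \cite{CA08} proves more than $O(\sqrt n/2^k+k)$ for Disjointness.

The same identity gives a quantum protocol, by the distributed search technique of \cite{BCW98}.

\begin{corollary}
If $n\ge4^k$, then $Q^{1/3}_k(\DISJ_{k,n})=O(k\log n\cdot\sqrt n/2^k)$, even without entanglement.
\end{corollary}
\begin{proof}
Fix a group $B$ and signs $\sigma$. Pass a qubit in state $|+\rangle$ through all the players. Player $j$ multiplies the amplitude of $|1\rangle$ by $\exp(i2^k\beta\sum_t\sigma_th_j(v_t))$. By \eqref{eq:phase}, for random signs the qubit is then measured as $|+\rangle$ with probability $(1+(\cos\beta)^{|B|}Y_B)/2$.

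By Hoeffding's inequality and a union bound over the at most $2^{k4^k}$ contents of $B$, some list of $O(k4^k)$ sign vectors reproduces this probability to within $e^{-5}/8$. The first player can therefore prepare an index into the list in superposition and send it around with the qubit and the name of $B$. A constant number of repetitions computes $Y_B$ with bounded error. This is a unitary procedure of cost $O(k\log n)$ that returns all qubits to the first player, and its inverse has the same cost.

H{\o}yer, Mosca and de Wolf \cite{HMW03} showed that the OR of $g$ bits, each given by a bounded-error unitary procedure, can be computed with bounded error using $O(\sqrt g)$ calls to the procedures and their inverses. The first player runs their algorithm on the $g=\lceil n/4^k\rceil$ bits $1-Y_B$.
\end{proof}

\end{document}
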